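\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\newcommand{\Ds}{\Delta^{\sigma/2}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Smooth solutions to concave nonlocal equations]{A direct construction of smooth solutions to concave nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's theorem that the Dirichlet problem for a smooth concave function of the nonlocal Hessian has a unique solution, and that this solution is smooth. One estimate, proved by a maximum principle argument, replaces both the nonlocal Evans--Krylov theorem and the Schauder theory. The only regularity results we quote concern the fractional Laplacian.
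\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the theory of Caffarelli and Silvestre \cite{CS1}, a nonlocal operator $I$ of order $\sigma\in(0,2)$ is uniformly elliptic when
$$M^-(u-v)\le Iu-Iv\le M^+(u-v).$$
Here $M^+$ and $M^-$ are the supremum and the infimum of the class $\mathcal{L}_0$ of translation invariant operators
$$Lu(x)=\int\delta u(x,y)\,a(y)\,d\mu(y),\qquad 0<\lambda\le a\le\Lambda,$$
where $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and $d\mu(y)=|y|^{-n-\sigma}dy$.

Concave equations of this kind have $C^{\sigma+\alpha}$ solutions. This analogue of the theorem of Evans \cite{Ev} and Krylov \cite{Kry} was proved in \cite{CS3}. Jin and Xiong \cite{JX} and Serra \cite{Ser} extended it to variable coefficients; see also \cite{DZ} and \cite[Section 3.5]{FR}. Higher regularity is harder to come by, because the equation also sees the solution where it is rough. Barrios, Figalli and Valdinoci \cite{BFV} obtained it for linear equations with smooth kernels.

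Yu \cite{Yu} found a fully nonlinear class with smooth solutions. It is built on the nonlocal Hessian
$$D^\sigma_\rho u(x)=(2-\sigma)\int\delta u(x,y)\,\frac{y\otimes y}{|y|^2}\,\rho(x,y)\,d\mu(y),$$
which takes values in the space $S^n$ of symmetric matrices. The weight $\rho$ is called \emph{nice} if it is smooth on $B_1\times\R$, lies between two positive constants, and $|y|^k|D^k_y\rho|$ is bounded for each $k$. Our purpose is to give a simpler proof of the main result of \cite{Yu}.

\begin{thm}[Yu]\label{main}
Let $\sigma\in(0,2)$ and let $\rho$ be a nice weight. Suppose that $F:S^n\times B_1\to\mathbb{R}$ is smooth, uniformly elliptic and concave in the matrix variable, with $F(0,x)=0$. If $f$ is smooth and $g$ is bounded and uniformly continuous, then
\begin{equation}\label{dir}
\begin{cases}F(D^\sigma_\rho u,x)=f(x)&\text{in $B_1$,}\\ u=g&\text{in $B_1^c$}\end{cases}
\end{equation}
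has exactly one viscosity solution $u\in C(B_1)\cap L^\infty(\R)$. It is smooth in $B_1$ and continuous in $\R$.
\end{thm}

\begin{rem}
As in \cite{Yu}, smoothness of the data includes uniform bounds. The estimates there involve $\|f\|_{C^\alpha(B_1)}$, $\|\partial_xF\|_\infty$, $\|F\|_{C^2}$, $\sup_y\|\rho(\cdot,y)\|_{C^2}$ and their higher order versions. We need only a part of this: $f$ is bounded and, locally uniformly in $x\in B_1$,
\begin{equation}\label{unif}
|D_xF(M,x)|\le C(1+|M|),\qquad \sup_y|D^k_x\rho(x,y)|\le C_k\quad(k\ge1).
\end{equation}
\end{rem}

\begin{rem}
The statement is qualitative, so we fix $\sigma$ and let constants depend on it. Unlike those of \cite{CS3}, our constants are not uniform as $\sigma\to2$.
\end{rem}

The proof in \cite{Yu} refers to \cite{Kri} for existence. It applies Serra's theorem to reach $C^{\sigma+\alpha}$, and applies it again to fractional difference quotients in each round of a bootstrap. Serra's theorem is obtained by blow-up from a Liouville theorem, which in turn rests on the $L^\varepsilon$ estimate of \cite{CS1} and the local maximum principle of \cite{CS3}. We use none of these results, and neither blow-up nor difference quotients.

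Our argument has two steps. The first is Proposition \ref{key}: if for each $x$ some $L_x\in\mathcal{L}_0$ satisfies
$$L_xw(x')-L_xw(x)\ge-H|x'-x|^\alpha\quad\text{for all $x'$},$$
then $[w]_{C^{\sigma+\alpha}}\le CH$. For fixed $\sigma$, the weak Harnack inequality takes a few lines and controls an $L^1$ average. We can therefore apply it to each second difference $\delta w(\cdot,y)$ and integrate in $y$. This gives a closed inequality for the single function
$$\omega(r)=\int\Big(\sup_{B_r}\delta w(\cdot,y)-\delta w(0,y)\Big)\,d\mu(y).$$
In the second step we observe that a smooth solution satisfies the one-sided condition by concavity, and that its derivatives satisfy it because they solve linear equations. Thus one induction gives the estimates of all orders. We apply them to approximate problems that are semilinear, and hence easy to solve.

Several ingredients are borrowed. Adding up one-sided oscillations of subsolutions is the idea of the second order Evans--Krylov proof in \cite[Section 17.4]{GT}. The use of second differences as subsolutions, the reduction to a H\"older bound for the fractional Laplacian, and the regularization of the kernels come from \cite{CS3}; see also \cite{Ser}. Lemma \ref{wh} and its proof are a variant of \cite[Theorem 2.2]{RS2}, with a bump function as in \cite{Sil}. Tails are treated as in \cite{BFV,Yu}. What appears to be new is the proof of Proposition \ref{key}, where the supremum is taken inside the integral rather than outside as in \cite{CS3,Ser}, and the use of the one-sided condition at every order.

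Section 2 contains the linear facts, the approximate problems and uniqueness. Section 3 proves the one-sided estimate. Section 4 carries out the induction and proves Theorem \ref{main}. Section 5 records two applications.

\section{Preliminaries}

We write $\|\cdot\|_\beta$ and $[\,\cdot\,]_\beta$ for the norm and the top order seminorm of $C^\beta(\R)$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The exponent $\alpha$ will be chosen in Proposition \ref{key}. It is always so small that $\alpha<\min\{1,\sigma\}$ and $(\sigma,\sigma+\alpha]$ contains no integer. We put $\sigma'=\sigma+\alpha/2$.

Let $\Ds w=\int\delta w(\cdot,y)\,d\mu(y)$, a positive multiple of $-(-\Delta)^{\sigma/2}$. We quote two standard facts about it; see \cite[Corollary 2.4 and Proposition 1.1]{RS1}.

\begin{thm}\label{lap}
\textup{(i)} If $\beta>0$ and neither $\beta$ nor $\beta+\sigma$ is an integer, then every bounded $w\in C^\infty(\R)$ satisfies
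$$\|w\|_{C^{\beta+\sigma}(B_{1/2})}\le C\big(\|w\|_\infty+\|w\|_{C^\beta(B_2)}+\|\Ds w\|_{C^\beta(B_2)}\big).$$
\textup{(ii)} For $h\in L^\infty(B_1)$, the weak solution $w=\mathcal{S}h$ of $\Ds w=h$ in $B_1$, $w=0$ in $B_1^c$, satisfies $\|w\|_{\sigma/2}\le C\|h\|_\infty$.
\end{thm}

By (i) and mollification, a bounded $w$ is in $C^{\beta+\sigma}_{loc}(B_1)$ whenever $w$ and $\Ds w$ are in $C^\beta_{loc}(B_1)$. Applying (i) to $w(R\,\cdot)$ and letting $R\to\infty$, we also get
\begin{equation}\label{riesz}
[w]_{\sigma+\alpha}\le C[\Ds w]_\alpha\qquad\text{for $w\in C_c^\infty(\R)$.}
\end{equation}
We will use the elementary bounds
\begin{equation}\label{elem}
|\delta w(x,y)|\le C[w]_{\sigma+\alpha}|y|^{\sigma+\alpha},\qquad \int|\delta w(x,y)|\,d\mu(y)\le C\|w\|_{\sigma'}.
\end{equation}

\begin{defi}
A smooth, possibly vector valued function $b$ on $B_1\times(\R\setminus\{0\})$ is \emph{admissible} if $|y|^l|D_x^kD_y^lb|\le C_{k,l}$ for all $k,l\ge0$, locally uniformly in $x$. We then set
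$$T_bu(x)=\int\delta u(x,y)\,b(x,y)\,d\mu(y).$$
\end{defi}

Thus $D^\sigma_\rho=T_{b_0}$ with $b_0=(2-\sigma)\rho\,y\otimes y/|y|^2$, and $b_0$ is admissible. Indeed, on $1<|z|<4$ the derivatives of $\rho(x,tz)$ in each single coordinate are bounded independently of $t>0$, locally in $x$. After a cut-off, the Fourier transform in $(x,z)$ therefore decays faster than any power, and this bounds the mixed derivatives.

\begin{lem}\label{map}
Let $b$ be admissible and $R<1$.

\textup{(i)} $\|T_bw\|_{C^\alpha(B_R)}\le C\|w\|_{\sigma+\alpha}$. Likewise $\|Lw\|_\alpha\le C\|w\|_{\sigma+\alpha}$ for $L\in\mathcal{L}_0$.

\textup{(ii)} If $u$ is bounded and vanishes in $B_d(x)$, where $x\in B_R$ and $d\le1$, then $|D^kT_bu(x)|\le C_kd^{-\sigma-k}\|u\|_\infty$.
\end{lem}

\begin{proof}
Let $r=|x-x'|$ and $\tau=\min\{1,\sigma+\alpha\}$. Then
$$|\delta w(x,y)-\delta w(x',y)|\le C[w]_{\sigma+\alpha}|y|^{\sigma+\alpha}\min\{1,(r/|y|)^\tau\}.$$
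Since $\tau>\alpha$, the $\mu$-integral of this is at most $C[w]_{\sigma+\alpha}r^\alpha$. Together with \eqref{elem} and $|b(x,y)-b(x',y)|\le Cr$, this gives (i). For (ii), substitute $z=x\pm y$ and let the derivatives fall on the kernel.
\end{proof}

Following \cite[Section 2]{CS3}, we replace the operator by $\Ds$ at small scales. Put $\chi_\ep(y)=\chi(y/\ep)$ for $\ep>0$, put $\chi_0=0$, and define
$$I_\ep u=F(T_{(1-\chi_\ep)b_0}u,x)+T_{\chi_\ep}u.$$
Then $I_0$ is the operator in \eqref{dir}. Since $F$ is uniformly elliptic, we can fix $0<\lambda\le1\le\Lambda$ so that
\begin{equation}\label{ker}
\lambda\le(1-\chi_\ep(y))\,D_MF(M,x)\cdot b_0(x,y)+\chi_\ep(y)\le\Lambda
\end{equation}
for all $\ep,M,x,y$. By the mean value theorem,
\begin{equation}\label{ell}
M^-(u-v)\le I_\ep u-I_\ep v\le M^+(u-v)
\end{equation}
at each point of $B_1$ near which the bounded functions $u,v$ are $C^2$. In particular $|I_\ep u|\le C\|u\|_{C^2(\R)}$, because $I_\ep0=0$.

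The boundary values are controlled by a standard barrier; compare \cite{CS2}.

\begin{lem}\label{bar}
There are $q,C>0$ with the following property. Let $w\in C(\R)\cap C^2(B_1)$, and let $h,m$ be nonnegative constants. If $M^+w\ge-h$ and $M^-w\le h$ in $B_1$, and $|w|\le m$ in $B_1^c$, then $|w(x)|\le m+Ch(1-|x|)^q$ in $B_1$.
\end{lem}

\begin{proof}
For a unit vector $e$ let $\psi(x)=(1-x\cdot e)_+^q$. As $q\to0$, dominated convergence gives $M^+\psi(0)\to-\lambda\,\mu\{|y\cdot e|>1\}<0$. Fix $q<\sigma$ with $M^+\psi(0)<0$. By homogeneity,
$$M^+\psi(x)=(1-x\cdot e)^{q-\sigma}M^+\psi(0)\le-c<0\quad\text{in $B_1$.}$$
Let $t>h/c$. A positive maximum of $\pm w-m-t\psi$ would be attained in $B_1$, and there $-h\le M^+(\pm w)\le tM^+\psi<-h$. Hence $|w|\le m+t\psi$. Now choose $e$ with $x\cdot e=|x|$.
\end{proof}

\begin{prop}\label{approx}
Let $\ep>0$, and let $\tilde g\in C^\infty(\R)$ be bounded with all its derivatives. Then there is $u\in C(\R)\cap C^\infty(B_1)$ with $I_\ep u=f$ in $B_1$ and $u=\tilde g$ in $B_1^c$.
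\end{prop}

\begin{proof}
We have $I_\ep=\Ds+N$, where
$$N(u)=F(T_{(1-\chi_\ep)b_0}u,x)-T_{1-\chi_\ep}u.$$
Both integrals here have the form $\int u(z)K(x,z-x)\,dz-u(x)\int K(x,y)\,dy$, with a smooth kernel $K=O((1+|y|)^{-n-\sigma})$. The derivatives of $K$ obey the same bound locally in $x$. So $N$ is Lipschitz in the supremum norm, and for each fixed bounded $u$, the value $N(u)(x)$ is a smooth function of $(x,u(x))$.

Let $X$ be the space of continuous functions vanishing in $B_1^c$, with the supremum norm. By Theorem \ref{lap}(ii),
$$\Phi(w)=\mathcal{S}\big(f-\Ds\tilde g-N(\tilde g+w)\big)$$
is a continuous compact map of $X$ into itself. Suppose $w=t\Phi(w)$ with $0\le t\le1$. Then $w\in C^{\sigma/2}$, and $\Ds w$ is a smooth function of $(x,w(x))$ in $B_1$. Repeated use of Theorem \ref{lap}(i) gives $w\in C^\infty(B_1)$. The equation for $w$ reads
$$(1-t)\Ds w+t\big(I_\ep(\tilde g+w)-I_\ep\tilde g\big)=t(f-I_\ep\tilde g).$$
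The left side lies between $M^-w$ and $M^+w$, so Lemma \ref{bar} bounds all such $w$ uniformly. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, a compact map with this property has a fixed point $w$. Take $u=\tilde g+w$.
\end{proof}

Classical solutions are viscosity solutions in the sense of \cite{CS1}. Of an arbitrary viscosity solution $\tilde u$ we need only the following consequence of the definition. If a bounded function $\Psi\ge\tilde u$ is $C^2$ near $x\in B_1$ and $\Psi(x)=\tilde u(x)$, then $I_0\Psi(x)\ge f(x)$; and symmetrically from below.

\begin{prop}\label{uniq}
If \eqref{dir} has a bounded solution $u\in C^2(B_1)$, then every viscosity solution $\tilde u\in C(B_1)\cap L^\infty(\R)$ equals $u$.
\end{prop}

\begin{proof}
Suppose $m=\sup(\tilde u-u)>0$. Given $0<\tau<m$, choose $x_0\in B_1$ where $\tilde u-u>m-\tau$. Let $d=1-|x_0|$ and $\phi(x)=\chi(4(x-x_0)/d)$. Then $\tilde u-u+\tau\phi$ attains a global maximum $m'>m$ at some $x_1\in B_{d/2}(x_0)$. So $u+m'\mathbf{1}_{B_1}-\tau\phi$ touches $\tilde u$ from above at $x_1$, and \eqref{ell} gives
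$$0\le m'M^+\mathbf{1}_{B_1}(x_1)+\tau M^+(-\phi)(x_1)\le(-cm+C\tau)d^{-\sigma}.$$
Here we used that $B_{4d}(x_1)\setminus B_1$ contains a ball of radius $d$. This is false for small $\tau$. Hence $\tilde u\le u$, and in the same way $\tilde u\ge u$.
\end{proof}

\section{$C^{\sigma+\alpha}$ estimate}

The equation does not appear in this section. We begin with the weak Harnack inequality, written for subsolutions.

\begin{lem}\label{wh}
Let $v\in C^2(\R)$ be bounded, with $M^+v\ge-h$ in $\R$ for a constant $h\ge0$. Put $m(r)=\sup_{B_r}v$. Then
$$\frac1{|B_r|}\int_{B_r}(m(r)-v)\,dx\le C_0\int_1^\infty\big(m(tr)-m(r)\big)\frac{dt}{t^{1+\sigma}}+C_0r^\sigma h,$$
where $C_0$ depends only on $n,\sigma,\lambda,\Lambda$.
\end{lem}

\begin{proof}
We may assume $r=1$ and $m(1)=0$. The maximum of $V=v+m(3)\chi$ over $\overline{B_3}$ is at least $m(3)\ge0$, so it is attained at some $x_0\in\overline{B_2}$. The difference $V(z)-V(x_0)$ is at most $v(z)\le0$ in $B_1$, at most $0$ in $B_3$, and at most $m(|z|)$ outside $B_3$. Therefore
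$$-h-Cm(3)\le M^+V(x_0)\le c\int_{B_1}v\,dz+C\int_{|z|>3}\frac{m(|z|)}{|z|^{n+\sigma}}\,dz.$$
Since $m$ is nondecreasing, $m(3)$ and the last integral are both bounded by a multiple of $\int_1^\infty m(t)t^{-1-\sigma}dt$.
\end{proof}

\begin{defi}
A function $w\in C_c^\infty(\R)$ satisfies the \emph{one-sided condition} in $U\subset\R$ with constant $H\ge0$ if for every $x\in U$ there is $L_x\in\mathcal{L}_0$ such that
\begin{equation}\label{one}
L_xw(x')-L_xw(x)\ge-H|x'-x|^\alpha\quad\text{for all $x'\in U$.}
\end{equation}
\end{defi}

Each $L_x$ is translation invariant, and nothing is assumed about its dependence on $x$.

\begin{prop}\label{key}
There are $\alpha,C>0$, depending only on $n,\sigma,\lambda,\Lambda$, such that the one-sided condition in $\R$ with constant $H$ implies $[w]_{\sigma+\alpha}\le CH$.
\end{prop}

\begin{proof}
Set
$$v_y=\delta w(\cdot,y),\qquad m_y(r)=\sup_{B_r}v_y,\qquad \omega(r)=\int\big(m_y(r)-v_y(0)\big)\,d\mu(y).$$
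Since $|v_y|+|\nabla v_y|\le C_w\min\{1,|y|^2\}$, the number $K=\sup_{r>0}r^{-\alpha}\omega(r)$ is finite.

We use \eqref{one} twice. Taking $x'=x\pm y$, we find that each $v_y$ is a subsolution:
\begin{equation}\label{sub}
M^+v_y(x)\ge L_xv_y(x)=\delta(L_xw)(x,y)\ge-2H|y|^\alpha.
\end{equation}
Next take $x\in B_r$ and $x'=0$. If $a_x$ is the coefficient of $L_x$, then
\begin{align*}
\lambda\,\omega(r)&\le\int\big(m_y(r)-v_y(0)\big)a_x(y)\,d\mu(y)\\
&=\int\big(m_y(r)-v_y(x)\big)a_x(y)\,d\mu(y)+L_xw(x)-L_xw(0)\\
&\le\Lambda\int\big(m_y(r)-v_y(x)\big)\,d\mu(y)+Hr^\alpha.
\end{align*}

Average the last line over $x\in B_r$, and let $0<\theta<1$. By \eqref{elem}, the region $|y|\le\theta r$ contributes at most $C[w]_{\sigma+\alpha}(\theta r)^\alpha$. For $|y|>\theta r$ we apply Lemma \ref{wh} to $v_y$, with $h=2H|y|^\alpha$ from \eqref{sub}. Note that $m_y(tr)-m_y(r)\ge0$ for all $y$ and $t\ge1$, and that $r^\sigma\int_{|y|>\theta r}|y|^\alpha d\mu=C\theta^{\alpha-\sigma}r^\alpha$. So Fubini's theorem gives
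\begin{equation}\label{closed}
\omega(r)\le C_1\int_1^\infty\big(\omega(tr)-\omega(r)\big)\frac{dt}{t^{1+\sigma}}+Qr^\alpha,
\end{equation}
where $C_1=C_0\Lambda/\lambda$ and
$$Q=C\big(\theta^\alpha[w]_{\sigma+\alpha}+\theta^{\alpha-\sigma}H\big),$$
with $C$ independent of $\theta$. Move $\omega(r)$ to the left in \eqref{closed}, use $\omega(tr)\le K(tr)^\alpha$, divide by $r^\alpha$ and take the supremum in $r$:
$$\Big(1+\frac{C_1}{\sigma}\Big)K\le\frac{C_1}{\sigma-\alpha}K+Q.$$
As $C_1$ does not depend on $\alpha$, we can fix $\alpha$ so small that this yields $K\le2Q$. Hence
$$\Ds w(x)-\Ds w(0)\le\omega(|x|)\le2Q|x|^\alpha.$$
Any point can serve as the origin, so $[\Ds w]_\alpha\le2Q$. By \eqref{riesz},
$$[w]_{\sigma+\alpha}\le C\big(\theta^\alpha[w]_{\sigma+\alpha}+\theta^{\alpha-\sigma}H\big),$$
and it remains to choose $\theta$ with $C\theta^\alpha\le1/2$.
\end{proof}

From now on $\alpha$ is fixed. Unlike a nonlinear equation, the one-sided condition survives multiplication by a cut-off.

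\begin{cor}\label{loc}
If $w$ satisfies the one-sided condition in an open set $U$ with constant $H$, and $0\le\zeta\in C_c^\infty(U)$, then
$$[\zeta w]_{\sigma+\alpha}\le CH',\qquad\text{where } H'=\|\zeta\|_{C^2}\big(H+\|w\|_{\sigma'}\big).$$
\end{cor}

\begin{proof}
Put $L_x=\Ds$ for $x\notin U$. Fix $x,x'\in\R$ and write $L=L_x$. The number $s=\min\{\zeta(x),\zeta(x')\}$ vanishes unless both points are in $U$. So by \eqref{one} and \eqref{elem},
\begin{align*}
(\zeta Lw)(x')-(\zeta Lw)(x)&\ge s\big(Lw(x')-Lw(x)\big)-|\zeta(x')-\zeta(x)|\,\|Lw\|_\infty\\
&\ge-CH'|x'-x|^\alpha.
\end{align*}
We may take the coefficient $a$ of $L$ to be even, and then
$$L(\zeta w)-\zeta Lw=wL\zeta+2\int\big(\zeta(\cdot+y)-\zeta\big)\big(w(\cdot+y)-w\big)a(y)\,d\mu(y).$$
The two differences in the integral have $C^\alpha$ norms at most $C\|\zeta\|_{C^2}\min\{1,|y|\}$ and $C\|w\|_{\sigma'}\min\{1,|y|^{\sigma/2}\}$, the latter because $\alpha+\sigma/2<\sigma'$. The product is $\mu$-integrable, since $1+\sigma/2>\sigma$. Using Lemma \ref{map}(i) for $L\zeta$, we get $\|L(\zeta w)-\zeta Lw\|_\alpha\le CH'$. Thus $\zeta w$ satisfies the one-sided condition in $\R$ with constant $CH'$, and Proposition \ref{key} applies.
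\end{proof}

\section{Bootstrap to $C^\infty$}

The approximate solutions are already smooth, so we may differentiate their equations. All we need are bounds that do not depend on $\ep$.

\subsection{Estimates of all orders}

\begin{prop}\label{all}
Let $0<\ep\le1$. Suppose $u\in C^\infty(B_1)$ solves $I_\ep u=f$ in $B_1$, and $|u|\le m$ in $\R$. Then for every integer $k\ge0$ and every $r<1$,
$$\|u\|_{C^{k+\sigma+\alpha}(B_r)}\le C,$$
where $C$ depends only on $k,r,m,n,\sigma,\rho,F$ and $f$.
\end{prop}

\begin{proof}
Write the equation as $G(T_bu,x)=0$, where
$$b=\big((1-\chi_\ep)b_0,\chi_\ep\big),\qquad G(p,x)=F(M,x)+t-f(x)\quad\text{for $p=(M,t)$.}$$
The function $b$ is admissible uniformly in $\ep$, and $G$ is concave in $p$. The coefficient $A(x)=D_pG(T_bu(x),x)$ is bounded by ellipticity. By \eqref{ker}, for each $x\in B_1$ the function $a_x(y)=A(x)\cdot b(x,y)$ defines an operator $L_x\in\mathcal{L}_0$.

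If $v=\eta u$ with $\eta\in C_c^\infty(B_1)$, then in the interior of $\{\eta=1\}$ the Leibniz rule gives
\begin{equation}\label{leib}
\partial^\gamma T_bu=T_b\partial^\gamma v+E,\qquad E=\partial^\gamma T_b(u-v)+\sum_{0\ne\nu\le\gamma}\binom\gamma\nu T_{\partial_x^\nu b}\,\partial^{\gamma-\nu}v.
\end{equation}

We argue by induction on $k$, assuming nothing when $k=0$. Fix $R\in(r,1)$ and a multi-index $\gamma$ of length $k$, and put $P=\partial^\gamma T_bu$.

\emph{Step 1: the equation.} We claim that
\begin{equation}\label{oneP}
A(x)\cdot\big(P(x')-P(x)\big)\ge-C\big(1+|P(x')|\big)|x'-x|^\alpha\quad\text{for $x,x'\in B_R$.}
\end{equation}
If $k=0$, concavity and the equation bound the left side from below by
$$G(P(x'),x)-G(P(x),x)=G(P(x'),x)-G(P(x'),x'),$$
and the claim follows from \eqref{unif}.

If $k\ge1$, then $T_bu$ is bounded in $C^{k-1+\alpha}(B_R)$. This follows from the induction hypothesis, Lemma \ref{map}, and \eqref{leib} with a fixed cut-off and multi-indices of length less than $k$. Applying $\partial^\gamma$ to the equation gives $A\cdot P=h$, where $h$ is a smooth function of $x$ and of the derivatives of $T_bu$ of orders $0,\dots,k-1$. So $A$ and $h$ are bounded in $C^\alpha(B_R)$. The left side of \eqref{oneP} equals
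$$h(x')-h(x)-\big(A(x')-A(x)\big)\cdot P(x'),$$
and the claim follows again.

\emph{Step 2: localization.} For $j\ge1$ let $r_j=R-2^{1-j}(R-r)$ and $U_j=B_{(r_j+r_{j+1})/2}$. Take $\eta_j\in C_c^\infty(U_j)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_{r_j}$ and $|D^l\eta_j|\le C_l2^{jl}$. Set
$$X_j=1+\|\eta_ju\|_{k+\sigma+\alpha}.$$
Below, $C^j$ is the $j$-th power of a constant as in the statement, which may grow from line to line but is independent of $j$.

Fix $j$, and let $v=\eta_{j+1}u$, $w=\partial^\gamma v$ and $Y=1+\|v\|_{k+\sigma'}$. By \eqref{leib}, $P=T_bw+E$ in $U_j$. Moreover $\|E\|_{C^\alpha(U_j)}\le C^j$. For the first term of $E$ this is Lemma \ref{map}(ii). For the sum, which is empty when $k=0$, it follows from Lemma \ref{map}(i) and the induction hypothesis. In particular $|P|\le C^jY$ in $U_j$, by \eqref{elem}. For $x,x'\in U_j$, \eqref{oneP} and \eqref{elem} now give
\begin{align*}
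L_xw(x')-L_xw(x)&=A(x)\cdot\big(T_bw(x')-T_bw(x)\big)\\
&\quad+\int\delta w(x',y)\,A(x)\cdot\big(b(x,y)-b(x',y)\big)\,d\mu(y)\\
&\ge-C^jY|x'-x|^\alpha.
\end{align*}
This is the one-sided condition in $U_j$. Corollary \ref{loc} with $\zeta=\eta_j$ yields
$$[\eta_j\partial^\gamma u]_{\sigma+\alpha}\le C^jY.$$

\emph{Step 3: absorption.} The other terms of $\partial^\gamma(\eta_ju)$ have $C^{\sigma+\alpha}$ norm at most $C^j$, by the induction hypothesis. Since $\gamma$ is arbitrary and $\eta_ju$ is supported in $B_1$, we obtain $X_j\le C^jY$. Let $\kappa=(k+\sigma')/(k+\sigma+\alpha)<1$. The interpolation inequality $\|v\|_{k+\sigma'}\le C\|v\|_\infty^{1-\kappa}\|v\|_{k+\sigma+\alpha}^\kappa$ gives
$$X_j\le C^jX_{j+1}^\kappa.$$
Therefore, for every $J$,
$$\log X_1\le\log C\sum_{j=1}^Jj\kappa^{j-1}+\kappa^J\log X_{J+1}.$$
Since $u$ is smooth near $\overline{B_R}$, we have $\log X_{J+1}=O(J)$, and the last term tends to $0$. So $X_1\le C$, which completes the induction.
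\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $g$ to a bounded uniformly continuous function on $\R$. Its mollifications $g_\ep$ converge to it uniformly. By Proposition \ref{approx}, there are $u_\ep\in C(\R)\cap C^\infty(B_1)$ with $I_\ep u_\ep=f$ in $B_1$ and $u_\ep=g_\ep$ in $B_1^c$. For each $\tau>0$, \eqref{ell} and Lemma \ref{bar}, applied to $u_\ep-g_\tau$, give
\begin{equation}\label{bdry}
|u_\ep-g_\tau|\le\|g_\ep-g_\tau\|_\infty+C_\tau(1-|x|)^q\quad\text{in $B_1$,}
\end{equation}
with $C_\tau$ independent of $\ep$.

In particular the $u_\ep$ are uniformly bounded. By Proposition \ref{all}, along some sequence $\ep\to0$ they converge with all derivatives, locally uniformly in $B_1$, to a bounded $u\in C^\infty(B_1)$. Put $u=g$ in $B_1^c$. For fixed $x\in B_1$ we have $|\delta u_\ep(x,y)|\le C\min\{1,|y|^2\}$, so dominated convergence gives $I_0u(x)=f(x)$. Letting $\ep\to0$ in \eqref{bdry}, we find
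$$\limsup_{|x|\uparrow1}|u(x)-g(x)|\le2\|g-g_\tau\|_\infty.$$
As $\tau$ is arbitrary, $u\in C(\R)$. Uniqueness is Proposition \ref{uniq}.
\end{proof}

\section{Applications}

\subsection{Linear equations}
Condition \eqref{unif} allows linear growth in $M$. So Theorem \ref{main} covers $F(M,x)=\operatorname{tr}(A(x)M)$ for every smooth, uniformly elliptic $A:B_1\to S^n$. This is the first application in \cite{Yu}.

\subsection{Rough kernels}
Section 3 uses no regularity of the kernels. It therefore also gives a whole-space form of Serra's estimate \cite{Ser} for the extremal operator, with $\sigma$ fixed.

\begin{thm}
With $\alpha$ and $C$ as in Proposition \ref{key}, every $w\in C_c^\infty(\R)$ satisfies $[w]_{\sigma+\alpha}\le C[M^-w]_\alpha$.
\end{thm}

\begin{proof}
Let $L_x$ have coefficient $\lambda$ where $\delta w(x,y)>0$ and $\Lambda$ elsewhere. Then $L_xw\ge M^-w$ everywhere, with equality at $x$. So \eqref{one} holds with $H=[M^-w]_\alpha$.
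\end{proof}

\end{document}
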